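\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[A Convexity Proof of the Goldman--Parker Conjecture]{A Convexity Proof of the Goldman--Parker Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Goldman--Parker conjecture asserts that a complex hyperbolic ideal
triangle group is a discrete copy of $\Z/2\ast\Z/2\ast\Z/2$ when its
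Cartan invariant satisfies $\tan^2A\le125/3$. It was settled by Schwartz,
and Gongopadhyay and Pratoussevitch recently found a shorter proof by
trapping regions.

We give an elementary proof in which no region has to be constructed. In
coordinates that respect the threefold symmetry of the triangle, the orbit
of one vector satisfies a convexity inequality along every reduced word,
and therefore tends to infinity. The inequality comes from one quadratic
identity and the Cauchy--Schwarz inequality. A single calculation covers
all parameters, the critical one included.
\end{abstract}
\maketitle

\section{Introduction}

Let $p_0,p_1,p_2$ be distinct boundary points of the complex hyperbolic
plane whose Cartan angular invariant satisfies $|A|<\pi/2$. Write $I_j$ for
the complex reflection of order two whose mirror joins $p_{j-1}$ to
$p_{j+1}$, with indices in $\Z/3$. The assignment $\varepsilon_j\mapsto I_j$
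defines a homomorphism
\[
\rho_A\colon\Gamma=\langle\varepsilon_0,\varepsilon_1,\varepsilon_2\mid
\varepsilon_0^2=\varepsilon_1^2=\varepsilon_2^2=1\rangle\longrightarrow PU(2,1).
\]
Goldman and Parker \cite{GP} showed that $\rho_A$ is a discrete embedding for
$\tan^2A\le35$ and is not one for $\tan^2A>125/3$. They conjectured that the
second bound is sharp, and Schwartz \cite{S-Ann,S-GT} confirmed this. The
purpose of this paper is a new proof of that result.

\begin{theorem}[Goldman--Parker; Schwartz]\label{thm:GP}
If $\tan^2A\le125/3$, then $\rho_A$ is injective and has discrete image.
\end{theorem}

\subsection{Idea of the proof}
We choose coordinates $(x_0,x_1,x_2)$ on $\C^3$ in which $I_j$ leaves $x_j$
unchanged and the symmetry of order three permutes the coordinates
cyclically. The reflections then depend on a real parameter
$\kappa\in[2,3]$. The value $\kappa=3$ gives $A=0$, and $\kappa=2$ gives
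$\tan^2A=125/3$.

Apply the letters of a reduced word, one at a time, to a negative vector.
Let $m_r$ be the squared modulus of the coordinate that the $r$-th letter
leaves unchanged. We prove that
\begin{equation}\label{eq:convex}
m_{r+2}-m_{r+1}\ \ge\ m_r-m_{r-1};
\end{equation}
in other words, the sequence $m_r+m_{r+1}$ is convex. For a suitable starting
vector we have $m_0=m_1<m_2$, so $m_r$ grows at least linearly, at a rate
independent of the word. This gives both injectivity and discreteness.

Inequality \eqref{eq:convex} involves four consecutive letters. Up to
relabelling and reversal these form one of the patterns $0120$, $0101$ and
$0121$. The first pattern is immediate from $\kappa\ge2$. The second follows
from a sum-of-squares identity. The third follows from the same identity and
Cauchy--Schwarz, and the condition that emerges is again $\kappa\ge2$.

\subsection{Relation to earlier work}
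Schwartz's proof in \cite{S-Ann} is computer-assisted. His proof in
\cite{S-GT} is analytic and studies how three piecewise defined spheres
meet. The closest work to ours is the proof of Gongopadhyay and
Pratoussevitch \cite{GoP1}. They use a Ford ball for $\tan^2A\le36$. For the
remaining parameters they build a trapping region from this ball and from a
\emph{wall}, the Cygan bisector of the two fixed points of $I_0I_1I_2$.
They have since extended the wall method to $(n,\infty,\infty)$ groups
\cite{GoP2} and to ultra-parallel groups \cite{GoP3}. Both of these papers
recover Theorem~\ref{thm:GP} by a limiting argument from a more general and
considerably longer result.

Our coordinates were suggested by the wall of \cite{GoP1}. From that paper we
take the idea of using Hermitian forms attached to the complex axis of
$I_0I_1I_2$ and proving their monotonicity by sums of squares. Our
inequalities for the patterns $0120$ and $0101$ are the counterparts of the
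monotonicity of the wall under $I_0I_1I_2$ and under $I_0I_1$
\cite[\S5]{GoP1}. The new ingredients are the inequality for the mixed
pattern $0121$ and the convexity argument that it makes possible. They
replace the Ford ball, the caps, the numerical estimates and the division of
the parameter interval; see Table~\ref{tab:comparison}.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.22\textwidth}p{0.29\textwidth}p{0.41\textwidth}@{}}
\hline
\textbf{Proof}&\textbf{Objects used}&\textbf{What is verified}\\
\hline
Schwartz \cite{S-Ann}&A dented torus.&Disjointness of its pieces and their images, by computer.\\
Schwartz \cite{S-GT}&Three loxodromic $\mathbb R$-spheres.&Their embeddedness and their intersections.\\
Gongopadhyay and Pratoussevitch \cite{GoP1}&A Ford ball, a strip and two caps.&Separation of balls, four properties of the wall and a height bound, over two parameter ranges.\\
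This paper&The orbit of one vector.&One quadratic identity and the inequalities of Proposition~\ref{prop:four}, over one range.\\
\hline
\end{tabular}
\caption{Four proofs of the conjecture.}\label{tab:comparison}
\end{table}

The symmetry of order three is a standard tool; see Falbel and Parker
\cite{FP} and Parker \cite{P}. So is the description of a triangle by the Gram
matrix of its polar vectors \cite{Prat}. Our argument depends on this
symmetry, and we make no claim about the larger families of
\cite{GoP2,GoP3}. The only result we quote in the proof is Cartan's
classification of triples of boundary points.

\subsection*{Organisation}
The coordinates are introduced in Section~\ref{sec:setup}. In
Section~\ref{sec:criterion} we reduce Theorem~\ref{thm:GP} to an inequality
between Hermitian forms, which we prove in Section~\ref{sec:inequality}.

\section{Symmetric coordinates and the normal form}\label{sec:setup}

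\subsection{Conventions}
Hermitian forms are linear in the first variable. For a form of signature
$(2,1)$ on $\C^3$, the negative lines make up the complex hyperbolic plane and
the null lines its boundary. If $\ip nn>0$, we represent the complex
reflection with mirror $n^\perp$ by the unitary involution
\begin{equation}\label{eq:reflection}
x\longmapsto x-2\,\frac{\ip xn}{\ip nn}\,n .
\end{equation}
The Cartan invariant of three distinct null lines, spanned by $p_0,p_1,p_2$, is
\[
\arg\bigl(-\ip{p_0}{p_1}\ip{p_1}{p_2}\ip{p_2}{p_0}\bigr).
\]
By Cartan's theorem \cite[\S7.1]{G}, two triples with equal invariants differ
by a holomorphic isometry, and two triples with opposite invariants differ by
an antiholomorphic one. It is therefore enough to prove
Theorem~\ref{thm:GP} for one triangle with invariant $A$ or $-A$.

\subsection{The form and the reflections}
For $\kappa\in[2,3]$ put
\[
K=\kappa^2,\qquad \theta=\arccos\frac{K-3}{2\kappa},\qquad
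v=e^{i\theta},\qquad \mu=e^{i\theta/3}.
\]
This makes sense because $(K-3)/(2\kappa)$ increases from $1/4$ to $1$. We have
\begin{equation}\label{eq:v}
\kappa(v+\bar v)=K-3,\qquad |\kappa-v|=2,\qquad |\kappa+v|^2=2(K-1).
\end{equation}
Define a Hermitian form on vectors $x=(x_0,x_1,x_2)\in\C^3$ by
\[
\ip xx=(2K-3)\sum_{j\in\Z/3}|x_j|^2
-2K\Re\Bigl(\mu^2\sum_{j\in\Z/3}x_j\bar x_{j+1}\Bigr).
\]
The \emph{local coordinates of $x$ at $j$} are
\[
(\alpha,\beta,\gamma)=(\mu x_{j+1},\ \bar\mu x_{j-1},\ x_j).
\]
Since $\mu^3=v$, for every $j$ the form reads
\begin{equation}\label{eq:local}
\ip xx=(2K-3)\bigl(|\alpha|^2+|\beta|^2+|\gamma|^2\bigr)
-2K\Re\bigl(\alpha\bar\beta+\bar v\alpha\bar\gamma+v\beta\bar\gamma\bigr).
\end{equation}
Let $n_j$ be the vector whose local coordinates at $j$ are $(1,1,0)$. By
\eqref{eq:local} and \eqref{eq:v},
\begin{equation}\label{eq:polar}
\ip x{n_j}=(K-3)(\alpha+\beta)-K(v+\bar v)\gamma=(K-3)(\alpha+\beta-\kappa\gamma).
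\end{equation}
In particular $\ip{n_j}{n_j}=2(K-3)>0$. Let $I_j$ be the involution
\eqref{eq:reflection} with $n=n_j$. In local coordinates at $j$ it is
\begin{equation}\label{eq:action}
I_j\colon(\alpha,\beta,\gamma)\longmapsto
(\kappa\gamma-\beta,\ \kappa\gamma-\alpha,\ \gamma).
\end{equation}

\subsection{The normal form}

\begin{lemma}\label{lem:normal}
Let $\tan^2A\le125/3$. For some $\kappa\in[2,3]$ the form has signature
$(2,1)$ and $I_0,I_1,I_2$ are the side reflections of an ideal triangle with
Cartan invariant $\pm A$.
\end{lemma}

\begin{proof}
The local coordinates of $n_{j+1}$ at $j$ are $(0,\bar\mu^2,\mu)$. Writing
$N=2(K-3)$, we obtain from \eqref{eq:polar}
\[
\ip{n_j}{n_j}=N,\qquad \ip{n_{j+1}}{n_j}=-Nu,\qquad
\text{where } u=\tfrac12\mu(\kappa-\bar v).
\]
By \eqref{eq:v}, $|u|=1$. The number $u^3=v(\kappa-\bar v)^3/8$ is continuous
in $\kappa$. At $\kappa=3$ we have $v=1$ and $u^3=1$. At $\kappa=2$ we have
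$v=(1+i\sqrt{15})/4$ and
\[
u^3=\frac{(1+i\sqrt{15})(7+i\sqrt{15})^3}{2048}=\frac{-61+5i\sqrt{15}}{64}.
\]
The hypothesis on $A$ says that $\cos2A\ge-61/64$. Hence we can choose
$\kappa\in[2,3]$ with $\Re u^3=\cos2A$, so that $u^3=e^{2iA'}$ with $A'=\pm A$.

The Gram matrix of $n_0,n_1,n_2$ has determinant
$-2N^3(1+\Re u^3)=-4N^3\cos^2A<0$ and positive diagonal entries. Thus the
signature is $(2,1)$. The vector $p_j=n_{j+1}+\bar u\,n_{j-1}$ is orthogonal
to $n_{j+1}$ and $n_{j-1}$. It is therefore null, and the mirror of $I_j$
joins $p_{j-1}$ to $p_{j+1}$. Finally,
\[
\ip{p_j}{p_{j+1}}=u\ip{p_j}{n_j}=-N\bar u\,(1+u^3)\ne0,
\]
so the three null lines are distinct, and
\[
-\ip{p_0}{p_1}\ip{p_1}{p_2}\ip{p_2}{p_0}
=N^3\bar u^3(1+u^3)^3=(2N\cos A')^3e^{iA'}.\qedhere
\]
\end{proof}

We fix such a $\kappa$ for the rest of the paper, and represent
$\rho_A(\varepsilon_j)$ by the matrix $I_j$.

\section{The growth criterion}\label{sec:criterion}

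The reflection $I_j$ preserves the $j$-th coordinate and changes the other
two. We compare the new coordinates with the preserved one by means of
\[
D_j^{\pm}(x)=|(I_jx)_{j\pm1}|^2-|x_j|^2 .
\]
Put
\[
Q(s,t)=|\kappa s-t|^2-|s|^2=(K-1)|s|^2-2\kappa\Re(s\bar t)+|t|^2 .
\]
This is unchanged when $s$ and $t$ are multiplied by the same unit complex
number. By \eqref{eq:action},
\begin{equation}\label{eq:DQ}
D_j^+(x)=Q(x_j,\bar\mu x_{j-1}),\qquad D_j^-(x)=Q(x_j,\mu x_{j+1}).
\end{equation}

\begin{lemma}[The starting vector]\label{lem:start}
There are a negative vector $\xi$ and a number $\delta>0$ such that
$|\xi_j|=1$ and $D_j^\pm(\xi)=\delta$ for all $j$.
\end{lemma}

\begin{proof}
The cyclic shift of coordinates preserves the form. Its eigenvectors
$(1,\omega,\omega^2)$, $\omega^3=1$, have distinct eigenvalues, so they are an
orthogonal basis. One of them is negative; call it $\xi$. By \eqref{eq:DQ},
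each $D_j^\pm(\xi)$ equals $\delta:=|\kappa-\mu\omega|^2-1$. As $\kappa\ge2$,
this is positive unless $\kappa=2$ and $\mu\omega=1$. The exception does not
occur, because $(\mu\omega)^3=v\ne1$ when $\kappa=2$.
\end{proof}

\begin{thm}[Growth criterion]\label{thm:criterion}
Suppose that every negative vector $x$ satisfies
\begin{equation}\label{eq:C}
D_j^{\sigma}(x)+D_k^{\tau}(x)\ge0
\qquad\text{for all } j\ne k \text{ and all } \sigma,\tau\in\{+,-\}.
\end{equation}
Then for every reduced word $g=I_{j_\ell}\cdots I_{j_1}$ of length $\ell\ge1$,
\begin{equation}\label{eq:growth}
\max_j|(g\xi)_j|^2\ge1+\frac{\ell\delta}{2}.
\end{equation}
Consequently $\rho_A$ is injective and has discrete image.
\end{thm}

\begin{proof}
Extend $j_1,\dots,j_\ell$ to a sequence $j_0,j_1,j_2,\dots$ in which
neighbouring terms differ. Put
\[
x^{(0)}=\xi,\qquad x^{(r+1)}=I_{j_{r+1}}x^{(r)},\qquad
m_r=\bigl|x^{(r)}_{j_r}\bigr|^2\qquad(r\ge0).
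\]
All the $x^{(r)}$ are negative. Because $I_j$ preserves the $j$-th coordinate,
we also have $m_{r+1}=\bigl|x^{(r)}_{j_{r+1}}\bigr|^2$.

Let $r\ge1$. The reflections $I_{j_r}$ and $I_{j_{r+1}}$ send $x^{(r)}$ to
$x^{(r-1)}$ and $x^{(r+1)}$ respectively. Hence, for suitable signs
$\sigma$ and $\tau$,
\[
D^{\sigma}_{j_r}\bigl(x^{(r)}\bigr)=m_{r-1}-m_r,\qquad
D^{\tau}_{j_{r+1}}\bigl(x^{(r)}\bigr)=m_{r+2}-m_{r+1}.
\]
So \eqref{eq:C} gives \eqref{eq:convex}. By Lemma~\ref{lem:start},
$m_0=m_1=1$ and $m_2-m_1=\delta$. Induction in steps of two shows that
$m_{r+1}-m_r$ is at least $0$ for even $r$ and at least $\delta$ for odd $r$.
Summing over $0\le r\le\ell$ gives
\[
|(g\xi)_{j_{\ell+1}}|^2=m_{\ell+1}\ge1+\lceil\ell/2\rceil\,\delta,
\]
which proves \eqref{eq:growth}.

Scalar matrices that preserve the form have modulus one. The left side of
\eqref{eq:growth} is therefore a continuous function of $g\in PU(2,1)$, with
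value $1$ at the identity. The set where it is less than $1+\delta/2$ is a
neighbourhood of the identity that contains no $\rho_A(w)$ with $w\ne1$.
\end{proof}

\section{A sum of squares and the full threshold}\label{sec:inequality}

It remains to prove \eqref{eq:C}. Throughout this section
$(\alpha,\beta,\gamma)$ are the local coordinates of a vector $x$ at an
arbitrary index $j$.

\subsection{The identity}
Put
\[
z=\frac{\kappa+v}{K-1},\qquad a=\alpha-z\gamma,\qquad b=\beta-\bar z\gamma .
\]
From \eqref{eq:v} we get
\begin{equation}\label{eq:z}
|z|^2=\frac2{K-1},\qquad z+\bar z=\frac3\kappa .
\end{equation}

\begin{lemma}\label{lem:identity}
For every $x\in\C^3$,
\begin{equation}\label{eq:identity}
(K-3)\bigl[Q(\alpha,\gamma)+Q(\beta,\gamma)\bigr]+\ip xx
=K(K-1)\bigl(|a|^2+|b|^2\bigr)-K|a+b|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are Hermitian forms in $(\alpha,\beta,\gamma)$, so we compare
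coefficients. On the left we use \eqref{eq:local}. On the right we use
\eqref{eq:z}, which gives $a+b=\alpha+\beta-3\gamma/\kappa$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{term}&\text{left side}&\text{right side}\\ \hline
|\alpha|^2,\ |\beta|^2&(K-3)(K-1)+2K-3&K(K-1)-K\\
|\gamma|^2&2(K-3)+2K-3&4K-9\\
\alpha\bar\beta&-K&-K\\
\alpha\bar\gamma&-\kappa(K-3)-K\bar v&-K(\kappa+\bar v)+3\kappa\\
\beta\bar\gamma&-\kappa(K-3)-Kv&-K(\kappa+v)+3\kappa
\end{array}
\]
The two entries in each row agree.
\end{proof}

\subsection{The inequalities and the proof of the theorem}

\begin{prop}[Four inequalities]\label{prop:four}
If $\ip xx\le0$, then
\begin{align*}
&\textup{(a)}\quad Q(\gamma,\alpha)+Q(\alpha,\gamma)\ge0,&
&\textup{(b)}\quad Q(\alpha,\gamma)+Q(\beta,\gamma)\ge0,\\
&\textup{(c)}\quad Q(\gamma,\alpha)+Q(\beta,\gamma)\ge0,&
&\textup{(d)}\quad Q(\gamma,\beta)+Q(\alpha,\gamma)\ge0.
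\end{align*}
\end{prop}

\begin{proof}
(a) The sum equals
$K(|\alpha|^2+|\gamma|^2)-4\kappa\Re(\alpha\bar\gamma)\ge
2\kappa(\kappa-2)|\alpha||\gamma|\ge0$.

(b) Since $\ip xx\le0$, Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:lower}
(K-3)\bigl[Q(\alpha,\gamma)+Q(\beta,\gamma)\bigr]
\ge K(K-2)\bigl(|a|^2+|b|^2\bigr)-2K|a||b| .
\end{equation}
The right side is nonnegative because $K\ge4$.

(c) By the Cauchy--Schwarz inequality and \eqref{eq:z},
\[
|\alpha|^2=|a+z\gamma|^2
\le\Bigl(\frac{K-1}{K-3}|a|^2+|\gamma|^2\Bigr)
\Bigl(\frac{K-3}{K-1}+|z|^2\Bigr)
=\frac{K-1}{K-3}|a|^2+|\gamma|^2 .
\]
As $Q(\alpha,\gamma)-Q(\gamma,\alpha)=(K-2)(|\alpha|^2-|\gamma|^2)$, it follows that
\[
(K-3)\bigl[Q(\alpha,\gamma)-Q(\gamma,\alpha)\bigr]\le(K-1)(K-2)|a|^2 .
\]
Subtract this from \eqref{eq:lower} and use $|a|^2+K|b|^2\ge2\kappa|a||b|$:
\begin{align*}
(K-3)\bigl[Q(\gamma,\alpha)+Q(\beta,\gamma)\bigr]
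&\ge(K-2)\bigl(|a|^2+K|b|^2\bigr)-2K|a||b|\\
&\ge2\kappa(\kappa+1)(\kappa-2)|a||b|\ \ge\ 0 .
\end{align*}

(d) Repeat the proof of (c) with $(\alpha,a,z)$ and $(\beta,b,\bar z)$
interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GP}]
Use the normal form of Lemma~\ref{lem:normal}, and let $x$ be negative. In
local coordinates at $j$, formula \eqref{eq:DQ} gives
\[
D_j^+=Q(\gamma,\beta),\qquad D_j^-=Q(\gamma,\alpha),\qquad
D_{j+1}^+=Q(\alpha,\gamma),\qquad D_{j-1}^-=Q(\beta,\gamma).
\]
Apply parts (a) and (d) of Proposition~\ref{prop:four} at the index $j$,
part (b) at $j-1$, and part (c) at $j+1$. In this order they say that
\[
D_j^-+D_{j+1}^+,\qquad D_j^++D_{j+1}^+,\qquad
D_j^++D_{j+1}^-,\qquad D_j^-+D_{j+1}^-
\]
are nonnegative at $x$. Every pair of distinct indices in $\Z/3$ has the form
$\{j,j+1\}$, so \eqref{eq:C} holds. Theorem~\ref{thm:criterion} completes the
proof.
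\end{proof}

\begin{remark}[The meaning of the coordinates]
Write $x_j=\ip x{o_j}$. By \eqref{eq:local} the form is positive definite on
the plane $x_j=0$, so $o_j$ is negative. Since $I_j$ preserves $x_j$, the
point $o_j$ lies on the mirror of $I_j$. The numbers $m_r$ therefore measure
the distances from $\xi$ to marked points on the successive mirrors of a word.

For the periodic word $j_r\equiv r\pmod 3$, formula \eqref{eq:action} shows
that $y_r=\mu^rx^{(r)}_{j_r}$ satisfies $y_{r+1}+y_{r-1}=\kappa y_r$. The
marked points along this word thus lie in a single complex geodesic, which is
invariant under the triple product. The recurrence has exponential solutions
for $\kappa>2$ and linear ones for $\kappa=2$, in accordance with the triple
product passing from loxodromic to parabolic at $\tan^2A=125/3$.
\end{remark}

\subsection*{AI declaration}
This paper and its proof were produced by Claude (Anthropic). No step relies
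on a machine computation.

\begin{thebibliography}{99}

\bibitem{FP} E.~Falbel and J.~R.~Parker,
\emph{The moduli space of the modular group in complex hyperbolic geometry},
Invent. Math. \textbf{152} (2003), 57--88.

\bibitem{G} W.~M.~Goldman,
\emph{Complex Hyperbolic Geometry}, Oxford University Press, 1999.

\bibitem{GP} W.~M.~Goldman and J.~R.~Parker,
\emph{Complex hyperbolic ideal triangle groups},
J. Reine Angew. Math. \textbf{425} (1992), 71--86.

\bibitem{GoP1} K.~Gongopadhyay and A.~Pratoussevitch,
\emph{Trapping regions and a short proof of the Goldman--Parker conjecture},
arXiv:2611.34289 (2026).

\bibitem{GoP2} K.~Gongopadhyay and A.~Pratoussevitch,
\emph{Schwartz's conjecture for $(n,\infty,\infty)$ complex hyperbolic triangle groups},
arXiv:2612.22125 (2026).

\bibitem{GoP3} K.~Gongopadhyay and A.~Pratoussevitch,
\emph{Simple closed curves and discrete embeddings of ultra-parallel complex hyperbolic triangle groups},
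arXiv:2612.40358.

\bibitem{P} J.~R.~Parker,
\emph{Unfaithful complex hyperbolic triangle groups I: Involutions},
Pacific J. Math. \textbf{238} (2008), 145--169.

\bibitem{Prat} A.~Pratoussevitch,
\emph{Traces in complex hyperbolic triangle groups},
Geom. Dedicata \textbf{111} (2005), 159--185.

\bibitem{S-Ann} R.~E.~Schwartz,
\emph{Ideal triangle groups, dented tori, and numerical analysis},
Ann. of Math. (2) \textbf{153} (2001), 533--598.

\bibitem{S-GT} R.~E.~Schwartz,
\emph{A better proof of the Goldman--Parker conjecture},
Geom. Topol. \textbf{9} (2005), 1539--1601.

\end{thebibliography}

\end{document}
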